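\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}}
\newcommand{\Perf}{\mathsf{Perf}\,}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\NN}{(\mathbb{N})}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rmod}{mod}
\DeclareMathOperator{\codepth}{codepth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
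\DeclareMathOperator{\thick}{thick}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{chunk}[subsection]{}
\numberwithin{equation}{subsection}

\title[Uniform generation by Frobenius pushforwards]{Frobenius pushforwards generate the bounded derived category in uniformly bounded time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a noetherian $F$-finite scheme of characteristic $p$ and $E$ a generator for its perfect complexes. We prove that there is one integer $N$ such that, for every $e\ge1$ and every bounded coherent complex $G$ of full support, $F^e_*(E\otimes G)$ builds the entire bounded derived category in $N$ steps. For affine schemes the bound is explicit, and optimal up to a factor depending only on the embedding dimension. When $R$ has embedding dimension $n$, the module $F^e_*R$ needs at most $4(n+1)^2p^e$ steps, whatever the singularities of $R$; the order of growth in $p^e$ is sharp.
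\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the number of steps in which Frobenius pushforwards generate the bounded derived category of a scheme of prime characteristic. For an object $T$ of $\Db(\coh X)$ let $\thick^N(T)$ consist of the objects obtained from $T$ by suspensions, finite sums, retracts, and at most $N-1$ mapping cones, and set
\[
\gen(T):=\inf\{N\mid \thick^N(T)=\Db(\coh X)\}\,.
\]
Thus $T$ is a strong generator, in the sense of Bondal and Van den Bergh~\cite{BV}, when $\gen(T)$ is finite, and then $\gen(T)-1$ is its generation time. Strong generators exist on large classes of separated schemes, by results of Neeman~\cite{Neeman} and Aoki~\cite{Aoki}.

Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz~\cite{BILMP} discovered that the Frobenius map supplies explicit generators. Let $X$ be noetherian and $F$-finite, $E$ a generator for $\Perf X$, and $G$ a complex in $\Db(\coh X)$ of full support. Their main theorem \cite[Corollary~3.9]{BILMP} states that $F^e_*(E\lotimes G)$ generates $\Db(\coh X)$ provided $p^e>\codepth X$. For separated $X$ they deduce from Aoki's theorem that it is a strong generator. This yields no estimate for the generation time, which a priori depends on both $e$ and $G$. Generation by high Frobenius pushforwards has since been studied on algebraic stacks by Lank and Peng~\cite{LP}, and by way of bounds on regularity by De Stefani, Jeffries, KC, and N\'u\~nez-Betancourt~\cite{DJKN}. Generation times are known in special situations, notably for toric varieties~\cite{FH,HHL}.

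We prove that a single number of steps suffices for all these complexes at once.

\begin{introthm}
\label{A}
Let $X$ be a noetherian $F$-finite scheme and $E$ a generator for $\Perf X$. There is an integer $N$ such that
\[
\Db(\coh X)=\thick^N\big(F^e_*(E\lotimes_X G)\big)
\]
for every $e\ge 1$ and every $G$ in $\Db(\coh X)$ with $\supp_X G=X$.
\end{introthm}

This is proved in Section~\ref{se:schemes}. The point of the theorem is that $N$ depends on neither $e$ nor $G$. Observe also that there is no hypothesis on codepth or separatedness; in particular, \cite[Question~6.1]{BILMP} has a positive answer. The one dependence that remains, on $E$, cannot be removed even for smooth projective curves; see Proposition~\ref{pr:curves}.

For affine schemes one can take $E=\mco_X$, and we give a value for $N$. It involves $\edim R$, the largest embedding dimension of a local ring of $R$, and a positive integer $\delta(R)$ that measures how far the map from $R$ to its perfection is from being pure; see Definition~\ref{de:delta}.

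\begin{introthm}
\label{B}
Let $R$ be a nonzero $F$-finite noetherian ring. For every $e\ge1$ and every $G$ in $\Db(\rmod R)$ of full support one has
\[
\gen(F^e_*G)\le(\edim R+1)(\dim R+1)\,\delta(R)<\infty\,.
\]
Conversely, $\gen(F^e_*G)\ge\delta(R)$ once $e$ exceeds a constant depending only on $R$.
\end{introthm}

The number $\delta(R)$ is $1$ when $R$ is $F$-split, is the Loewy length when $R$ is artinian local, and is at most the largest multiplicity of a local ring of $R$ when $R$ is Cohen--Macaulay. These results are in Section~\ref{se:affine}.

The lower bound shows that any estimate independent of $e$ has to reflect the singularities. For a fixed $e$ and the standard generators, on the other hand, the singularities play no role beyond the embedding dimension.

\begin{introthm}
\label{C}
For every $F$-finite noetherian ring $R$ of characteristic $p$ and every $e\ge1$,
\[
\gen(F^e_*R)\le 4(\edim R+1)^2p^e\,.
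\]
If $X\subseteq\mathbb P^n_k$ is a locally closed subscheme of dimension $d$, with $k$ an $F$-finite field of characteristic $p$, then
\[
\gen\Big(\bigoplus_{i=0}^d F^e_*\mco_X(i)\Big)\le 4(d+1)^2(n+1)^2p^e\,.
\]
\end{introthm}

See Theorem~\ref{th:ring} and Corollary~\ref{co:qproj}. There are rings of embedding dimension $n$ with $\gen(F^e_*R)=n(p^e-1)+1$, so the linear growth in $p^e$ is optimal. We do not know whether the quadratic growth in $n$ is. Theorem~\ref{C} also bounds the Frobenius level of \cite[Section~5]{BILMP} by $4(\edim R+1)^2p$ for every $F$-finite ring; in that work it is bounded by $p^{\codepth R}$ for locally complete intersection rings.

Here is an outline of the proof of Theorem~\ref{B}. A theorem of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{OS} reduces it to showing that a long enough composition of maps of perfect complexes is zero, if each of them induces zero on homology with coefficients in $F^e_*G$. We prove in turn that a composition of $\edim R+1$ such maps vanishes over discrete valuation rings; that a composition of $\dim R+1$ maps with this last property vanishes over the perfection of $R$; and that a composition of $\delta(R)$ of those is zero.

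The main step is the first. The idea that Frobenius simplifies Koszul complexes is due to Avramov, Iyengar, and Miller~\cite{AIM} and is the basis of \cite{BILMP}, where it is used to build residue fields. To get uniform bounds we need valuation rings in place of residue fields, and for this we prove a rigidity property of Frobenius pullbacks, Proposition~\ref{pr:rigidity}. The second step is a quantitative relative of the tensor nilpotence theorem~\cite{Thomason}. The use of blowups there, and in the proof of Theorem~\ref{C}, is inspired by the proofs of the Brian\c{c}on--Skoda theorem of Lipman and Teissier~\cite{LT} and of Ma, McDonald, R.G., and Schwede~\cite{MMRS}.

\section{Levels and invisible maps}
\label{se:levels}

In this section we fix notation and translate statements about generation into statements about maps of free complexes.

\begin{chunk}
\label{ch:conventions}
Rings are commutative and complexes are graded homologically. An $F$-finite ring or scheme is understood to be noetherian, of prime characteristic $p$. An $F$-finite ring $R$ is excellent and of finite Krull dimension~\cite{Kunz}, and $\edim R$ is finite \cite[Lemma~3.2]{BILMP}. It is a quotient of an $F$-finite regular ring \cite[Remark~13.6]{Gabber}. Hence when $R$ is local one can write $R=Q/I$, with $Q$ an $F$-finite regular local ring and $\dim Q=\edim R$. We write $F^{e*}$ for base change along $F^e$, and $R_\perf$ for the colimit of $R$ along Frobenius.

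For a class $\mathcal C$ of objects in a triangulated category, $\thick^1(\mathcal C)$ consists of the retracts of finite sums of shifts of objects in $\mathcal C$, and $\thick^N(\mathcal C)$ consists of the retracts of extensions of an object in $\thick^{1}(\mathcal C)$ by one in $\thick^{N-1}(\mathcal C)$. Their union is $\thick(\mathcal C)$. Exact functors respect these constructions, and $\thick^a(\thick^b(\mathcal C))\subseteq\thick^{ab}(\mathcal C)$; see \cite{BV}.
\end{chunk}

\begin{chunk}
\label{ch:maps}
A \emph{finite free complex} is a bounded complex of free modules of finite rank. Let $g\colon P\to P'$ be a chain map of finite free $R$-complexes. We say $g$ is \emph{null} if it is null-homotopic, and \emph{null over} an $R$-algebra $S$ if $S\otimes_Rg$ is null. We say $g$ is \emph{invisible} to an $R$-complex $T$ if $\hh(T\otimes_Rg)=0$. These terms are applied only to maps of finite free complexes. The following facts are used throughout.
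\begin{enumerate}[\quad\rm(1)]
\item A map that is null over $S$ is invisible to every complex of $S$-modules. If $g$ is invisible to $P^*:=\Hom_R(P,R)$, then it is null, because $P^*\otimes_Rg$ takes the class of $\mathrm{id}_P$ to the class of $g$.
\item The map $g$ is null if and only if its image in the cokernel of the differential $\Hom_R(P,P')_1\to\Hom_R(P,P')_0$ is zero. So this property can be checked locally on $\spec R$, or over any pure extension of $R$.
\item A composition of $N$ maps, each invisible to all complexes in a class $\mathcal C$, is invisible to all complexes in $\thick^N(\mathcal C)$. This is the ghost lemma; it follows by induction from the long exact sequence in homology.
\end{enumerate}
We also need the following result; see \cite[Section~8]{Christensen}.
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{3}
\item If $Q$ has global dimension at most $n$, then a composition of $n+1$ morphisms in $\D(Q)$, each inducing zero on homology, is zero.
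\end{enumerate}
\end{chunk}

\begin{lemma}
\label{le:descent}
Let $\{S_\lambda\}$ be a family of $R$-algebras and $\mathcal C$ the class of $R$-complexes obtained by restriction of scalars from some $S_\lambda$. If $R$ is in $\thick^N(\mathcal C)$, then a composition of $N$ maps, each null over every $S_\lambda$, is null.
\end{lemma}

\begin{proof}
Let $P$ be the source of the composition. As $P^*\otimes_R-$ preserves $\mathcal C$, the complex $P^*$ is in $\thick^N(\mathcal C)$. Apply (1) and (3) of \ref{ch:maps}.
\end{proof}

The next statement is a reformulation of the converse coghost lemma of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek. The truncation argument is also theirs; see \cite{OS} and \cite[Section~2]{Letz}.

\begin{lemma}
\label{le:criterion}
Let $R$ be noetherian and $T,M$ objects in $\Db(\rmod R)$. Then $M$ is in $\thick^N(T)$ if and only if every composition of $N$ maps invisible to $T$ is invisible to $M$. Consequently, $\gen(T)\le N$ if and only if every such composition is null.
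\end{lemma}

\begin{proof}
Given \ref{ch:maps}, only the ``if'' part of the first claim needs proof. A morphism $f$ is \emph{$T$-coghost} if $\Hom_{\D(R)}(f,\Sigma^jT)=0$ for all $j$. Suppose $M$ is not in $\thick^N(T)$. By \cite[Theorem~24]{OS} there are $T$-coghost morphisms $M^N\to\dots\to M^0=M$ in $\Db(\rmod R)$ with nonzero composition. Represent them by chain maps of resolutions by free modules of finite rank. We may assume $\hh(T)$ lies in degrees $0,\dots,w$. Choose integers with $m_N\ge\sup \hh(M)$ and $m_{i-1}>m_i+w$, and let $P^i\subseteq M^i$ be the subcomplex of terms of degree at most $m_i$.

Consider a morphism $P^{i-1}\to\Sigma^jT$. If $j>m_i$, its restriction to $P^i$ is zero for degree reasons. If $j\le m_i$, then $j+w<m_{i-1}$, so it extends to $M^{i-1}$, and again its restriction to $P^i$ is zero. Thus the maps $P^i\to P^{i-1}$ are $T$-coghost, that is, their duals are invisible to $T$. The choice of $m_N$ ensures that $P^N\to P^0\to M$ is nonzero in $\D(R)$, so the composition of the duals is not invisible to $M$.
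\end{proof}

\section{Local rings}
\label{se:local}

By a \emph{valuation of $R$} we mean an $R$-algebra, essentially of finite type, that is a field or a discrete valuation ring. The goal of this section is the result below.

\begin{theorem}
\label{th:valuation}
Let $R$ be $F$-finite, $G$ in $\Db(\rmod R)$, and $V$ a valuation of $R$ such that the kernel of $R\to V$ is in $\supp_RG$. For each $e\ge1$, a composition of $\edim R+1$ maps invisible to $F^e_*G$ is null over $V$.
\end{theorem}

The proof is at the end of the section. It is based on a comparison of complexes whose differentials agree modulo an ideal.

\begin{chunk}
\label{ch:unipotent}
Let $B$ be a ring, $\bx=x_1,\dots,x_r$ elements of $B$, and $K$ their Koszul complex: the exterior algebra on elements $y_j$ of degree one, with $\partial y_j=x_j$. Let $P$ and $\bar P$ be finite free $B$-complexes with the same underlying graded module. They are \emph{congruent} if their differentials agree modulo $(\bx)$. A morphism of differential graded $K$-modules
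\[
\theta\colon K\otimes_BP\longrightarrow K\otimes_B\bar P
\]
is \emph{unipotent} if $\theta(1\otimes v)-1\otimes v$ is in $K_{\ge1}\otimes_BP$ for each $v\in P$. As $K_{\ge1}$ is nilpotent, such a morphism is invertible, with unipotent inverse. So the existence of one defines an equivalence relation, written $P\sim\bar P$.

The \emph{termwise product} $P\circ P'$ of complexes has $P_i\otimes_BP'_i$ in degree $i$ and differential $\partial\otimes\partial'$. This operation is associative and commutative, with no signs involved.

A finite free complex is \emph{elementary} if it is isomorphic to a direct sum of shifts of $B$ and of complexes $0\to B\xrightarrow{a}B\to0$, for various $a\in B$. Over a principal ideal domain every finite free complex is elementary.
\end{chunk}

\begin{lemma}
\label{le:termwise}
If $P$ and $\bar P$ are congruent, then $P\circ P'\sim\bar P\circ P'$ for each finite free complex $P'$.
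\end{lemma}

\begin{proof}
Write $\partial-\bar\partial=\sum_jx_j\epsilon_j$, with $\epsilon_j$ a $B$-linear map of degree $-1$. Set
\[
\Delta:=\partial\otimes\partial'\,,\qquad\bar\Delta:=\bar\partial\otimes\partial'\,,\qquad\eta_j:=\epsilon_j\otimes\partial'\,.
\]
The composition of any two of these maps is zero, since $\partial'\partial'=0$. Let $\theta$ be the $K$-linear map with $\theta(1\otimes w)=1\otimes w+\sum_jy_j\otimes\eta_jw$. Then
\begin{align*}
\partial\theta(1\otimes w)&=1\otimes\bar\Delta w+\sum_jx_j\otimes\eta_jw-\sum_jy_j\otimes\bar\Delta\eta_jw=1\otimes\Delta w\,,\\
\theta(1\otimes\Delta w)&=1\otimes\Delta w+\sum_jy_j\otimes\eta_j\Delta w=1\otimes\Delta w\,.
\end{align*}
So $\theta$ is a unipotent morphism.
\end{proof}

\begin{proposition}
\label{pr:rigidity}
Suppose $B$ has characteristic $p$. If $P$ is congruent to an elementary complex $\bar P$, then $F^{e*}P\sim F^{e*}\bar P$ for each $e\ge1$.
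\end{proposition}

\begin{proof}
Set $q:=p^e$. Let $\Sym^qP$ be the complex obtained by applying the $q$th symmetric power to each term and each differential of $P$. There are chain maps
\[
P^{\circ q}\xrightarrow{\ \mu\ }\Sym^qP\xleftarrow{\ \iota\ }F^{e*}P\,,
\]
where $\mu$ is multiplication and $\iota(b\otimes v)=bv^q$. As maps of graded modules, $\mu$ and $\iota$ are the same for $P$ and for $\bar P$.

For $\bar P$ both maps split. Indeed, decompose $\bar P$ as in the definition of an elementary complex, and totally order the summands. In each degree one gets a basis $\{v_\lambda\}$ with at most one element from each summand $\lambda$, and $\bar\partial$ sends $v_\lambda$ to zero or to a multiple of the basis element with the same index. It follows that the assignments
\begin{align*}
\sigma(v_{\lambda_1}\cdots v_{\lambda_q})&:=v_{\lambda_1}\otimes\dots\otimes v_{\lambda_q}\qquad\text{for }\lambda_1\le\dots\le\lambda_q\,,\\
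\rho(v_{\lambda_1}\cdots v_{\lambda_q})&:=\begin{cases}1\otimes v_{\lambda_1}&\text{if }\lambda_1=\dots=\lambda_q\\0&\text{otherwise}\end{cases}
\end{align*}
define chain maps $\sigma\colon\Sym^q\bar P\to\bar P^{\circ q}$ and $\rho\colon\Sym^q\bar P\to F^{e*}\bar P$. As maps of graded modules, $\mu\sigma=\mathrm{id}$ and $\rho\iota=\mathrm{id}$.

Since $q\ge2$, applying Lemma~\ref{le:termwise} to one factor at a time gives a unipotent morphism $\theta\colon K\otimes\bar P^{\circ q}\to K\otimes P^{\circ q}$. Then $\mu\theta\sigma\colon K\otimes\Sym^q\bar P\to K\otimes\Sym^qP$ is unipotent, and hence so is the composition
\[
K\otimes F^{e*}P\xrightarrow{\ \iota\ }K\otimes\Sym^qP\xrightarrow{(\mu\theta\sigma)^{-1}}K\otimes\Sym^q\bar P\xrightarrow{\ \rho\ }K\otimes F^{e*}\bar P\,.\qedhere
\]
\end{proof}

The next result is stated in the generality needed in Section~\ref{se:ring}.

\begin{proposition}
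\label{pr:vanishing}
Let $Q$ be a regular local ring of characteristic $p$ and dimension at most $n$. Let $R=Q/I$, let $G$ be in $\Db(\rmod R)$, and fix $e\ge1$. Let $g\colon P\to P'$ be a composition of $n+1$ maps invisible to $F^e_*G$. Suppose $S$ is a nonzero $R$-algebra such that
\begin{enumerate}[\quad\rm(a)]
\item $S\cong A/(\bx)$ as $Q$-algebras, where $A$ is a local ring that is flat over $Q$ and $\bx$ is a regular sequence in $A$;
\item $S\otimes_RP$ and $S\otimes_RP'$ are elementary;
\item a shift of $S$ is a retract of $S\lotimes_QG$ in $\D(S)$.
\end{enumerate}
Then $F^{e*}g$ is null over $S$.
\end{proposition}

\begin{proof}
Set $h:=F^{e*}g$. A map is invisible to $F^e_*G$ exactly when its pullback along $F^e$ is invisible to $G$. So $G\otimes_Rh$ is a composition of $n+1$ maps inducing zero on homology, and by \ref{ch:maps}(4) it is zero in $\D(Q)$.

Set $B:=A\otimes_QR$. Let $W$ be the Koszul complex on $\bx$ over $A$; it is a bounded $Q$-flat resolution of $S$. The Koszul complex on $\bx$ over $B$ is $K=W\otimes_QR$, and $\hh_0(K)=S$ because $IS=0$. Let $\varepsilon\colon K\to S$ be the augmentation. Consider the differential graded $K$-module
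\[
C:=K\otimes_RG=W\otimes_QG\,.
\]
In $\D(A)$ one has $C\simeq S\lotimes_QG$, and the morphism $C\otimes_Rh=W\otimes_Q(G\otimes_Rh)$ is zero.

As $B$ is local, bases of $S\otimes_RP$ lift to bases of $B\otimes_RP$. So by (b) the latter complex is congruent to an elementary one. An elementary $B$-complex, and hence its Frobenius pullback, is extended from $A$. The same applies to $P'$. Thus Proposition~\ref{pr:rigidity} yields finite free $A$-complexes $L,L'$ and isomorphisms of differential graded $K$-modules
\[
K\otimes_RF^{e*}P\cong K\otimes_AL\qquad\text{and}\qquad K\otimes_RF^{e*}P'\cong K\otimes_AL'\,.
\]
Let $\tilde h\colon K\otimes_AL\to K\otimes_AL'$ be the $K$-linear map corresponding to $K\otimes_Rh$. Then $C\otimes_K\tilde h$ is zero in $\D(A)$, and it has to be shown that $S\otimes_K\tilde h$ is null.

After shifting $G$, hypothesis (c) provides a cycle $z\in C_0$ and a morphism $\pi\colon C\to S$ in $\D(A)$ sending the class of $z$ to $1$. Let $\zeta\colon K\to C$ be the $K$-linear map with $\zeta(1)=z$. A morphism $K\to S$ in $\D(A)$ is determined by its effect on $\hh_0$, so $\pi\zeta=\varepsilon$. Since $\zeta$ and $\tilde h$ are $K$-linear, in $\D(A)$ one gets
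\[
(\varepsilon\otimes L')\,\tilde h=(\pi\otimes L')(\zeta\otimes L')\,\tilde h=(\pi\otimes L')(C\otimes_K\tilde h)(\zeta\otimes L)=0\,.
\]
Therefore the restriction $L\to S\otimes_AL'$ of this map to $L$ is null-homotopic. Its $S$-linear extension is $S\otimes_K\tilde h$, which is thus null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:valuation}]
Localizing at the contraction of the maximal ideal of $V$, we may assume $R=Q/I$ as in \ref{ch:conventions}. We check the hypotheses of Proposition~\ref{pr:vanishing} for $S=V$. The ring $V$ is a quotient of a localization $A$ of a polynomial ring over $Q$ at a prime. Both $A$ and $V$ are regular, so (a) holds. As $V$ is a principal ideal domain, (b) holds, and $V\lotimes_QG$ is the direct sum of its shifted homology modules. These are finitely generated, and they are not all torsion, by the hypothesis on the support of $G$. This gives (c).

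Thus, if $g$ is the given composition, $V\otimes_RF^{e*}g\cong F^{e*}(V\otimes_Rg)$ is null. The Frobenius map of $V$ is faithfully flat, so $V\otimes_Rg$ is null.
\end{proof}

\section{Affine schemes}
\label{se:affine}

In this section we pass from valuations of $R$ to $R_\perf$, and from there to $R$. The cost of the second passage is recorded by the following invariant, which is a version for perfect complexes of the index of descendability of $R\to R_\perf$; compare \cite{Mathew}.

\begin{definition}
\label{de:delta}
For a ring $R$ of characteristic $p$, let $\delta(R)$ be the infimum of the integers $N\ge1$ such that every composition of $N$ maps that are null over $R_\perf$ is null.
\end{definition}

The result below contains the upper bound in Theorem~\ref{B}, and allows for complexes with arbitrary support.

\begin{theorem}
\label{th:affine}
Let $R$ be $F$-finite and $\fa$ a proper ideal. The number
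\[
N:=(\edim R+1)(\dim R/\fa+1)\,\delta(R/\fa)
\]
is finite. For each $e\ge1$ and each $G$ in $\Db(\rmod R)$ whose support contains $\spec R/\fa$, every object of $\Db(\rmod R/\fa)$, viewed in $\D(R)$, is in $\thick^N(F^e_*G)$.
\end{theorem}

We begin with the properties of $\delta(R)$. The induction proving (1) is modeled on the proof of \cite[Theorem~3.16]{Mathew}.

\begin{proposition}
\label{pr:delta}
Let $R$ be an $F$-finite ring.
\begin{enumerate}[\quad\rm(1)]
\item The number $\delta(R)$ is finite.
\item If $R$ is $F$-split, then $\delta(R)=1$.
\item If $R$ is artinian local, then $\delta(R)$ is its Loewy length.
\item If $R$ is Cohen--Macaulay and its local rings have multiplicity at most $m$, then $\delta(R)\le m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By noetherian induction we may assume $\delta(R/\fa)$ is finite for all $\fa\ne0$. If $ab=0$ with $a,b$ nonzero, then $R$ is an extension of $R/(a)$ by an $R/(b)$-module, so $\delta(R)$ is finite by Lemma~\ref{le:descent}.

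Suppose then that $R$ is a domain. As $F_*R$ is finitely generated and torsion-free, there is an $R$-linear map $\psi\colon F_*R\to R$ with $c:=\psi(1)\ne0$. Define $R$-linear maps $\psi_e\colon F^e_*R\to R$ by $\psi_1:=c\psi$ and $\psi_{e+1}(r):=\psi(c^{p-2}\psi_e(r))$. Then $\psi_e(1)=c^2$ for all $e$. If $g$ is null over $R_\perf$, it is null over $F^e_*R$ for some $e$; applying $\psi_e$ to the entries of a null-homotopy shows that $c^2g$ is null. A composition $g'$ of $\delta(R/(c^2))$ such maps is null over $R/(c^2)$. Lifting a null-homotopy, one finds that $g'$ is homotopic to $c^2g''$ for some $g''$, which is a chain map since $c$ is not a zerodivisor. So $g'g\simeq g''(c^2g)$ is null, and $\delta(R)\le\delta(R/(c^2))+1$.

(2) The map $R\to R_\perf$ is pure.

(3) A map is null over $R_\perf$ if and only if it is null over the residue field. The upper bound follows from Lemma~\ref{le:descent}, and the lower bound by considering the maps $R\to R$ given by elements of the maximal ideal.

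(4) By \ref{ch:maps}(2) we may replace $R$ by a complete Cohen--Macaulay local ring with infinite residue field and multiplicity at most $m$. Then $R$ is free of rank at most $m$ over a power series ring $A$. Let $\Omega$ be an algebraic closure of the fraction field of $A$, and $A^+$ the integral closure of $A$ in $\Omega$. The algebra $R\otimes_A\Omega$ has a composition series with at most $m$ factors. Each is a copy of $\Omega$, on which $R$ acts through an $A$-algebra map $R\to A^+$. Intersecting with the subring $R':=R\otimes_AA^+$ gives a filtration of $R'$ with at most $m$ factors, each a module over a quotient of $R'$ isomorphic to $A^+$. As $A^+$ is perfect, a map that is null over $R_\perf$ is null over these quotients. By Lemma~\ref{le:descent} a composition of $m$ such maps is null over $R'$. Finally, $A\to A^+$ is pure~\cite{Hochster}, and hence so is $R\to R'$.
\end{proof}

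\begin{lemma}
\label{le:blowup}
Let $Z$ be an integral scheme, projective over an $F$-finite ring, and $\mathcal E$ a bounded complex of vector bundles on $Z$. There is a projective birational morphism $\pi\colon Y\to Z$, with $Y$ integral and normal, such that a section of the homology sheaf $\mathcal H_0(\pi^*\mathcal E)$ is zero if its stalks at all points of codimension at most one are zero.
\end{lemma}

\begin{proof}
Let $Y$ be the normalized blowup of the product of the nonzero ideals of minors of $\partial\colon\mathcal E_1\to\mathcal E_0$. Over a local domain, a matrix whose ideals of minors are all principal can be diagonalized by row and column operations. Indeed, if it is nonzero, then after dividing by a generator of the ideal of entries it has a unit entry. Clearing the row and column of that entry leaves a smaller matrix with the same property.

So the stalks of the cokernel of $\pi^*\partial$ are direct sums of modules of the form $\mco_{Y,y}/(a)$. As $Y$ is normal, their associated primes have height at most one. It remains to note that $\mathcal H_0(\pi^*\mathcal E)$ is a subsheaf of this cokernel.
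\end{proof}

\begin{chunk}
\label{ch:cdh}
Let $R$ be $F$-finite and $X=\spec R$. We use three facts about the cdh topology on schemes of finite type over $X$.
\begin{enumerate}[\quad\rm(1)]
\item Zariski covers are cdh covers. So is any finite family of proper morphisms $Y_i\to X$ such that each point of $X$ lifts to some $Y_i$ with the same residue field; see \cite[Section~2.1]{EHIK}.
\item One has $\hh^i_\cdh(X,\mathcal F)=0$ for each abelian sheaf $\mathcal F$ and $i>\dim R$. This is due to Voevodsky; see \cite[Section~2.4]{EHIK}.
\item The perfection $\mco_\perf$ of the structure sheaf is a cdh sheaf, and $\RR\Gamma_\cdh(X,\mco_\perf)\simeq R_\perf$. This is due to Gabber; see \cite[Theorem~3.3]{BST}.
\end{enumerate}
\end{chunk}

\begin{proposition}
\label{pr:perfection}
Let $R$ be $F$-finite of dimension $d$. A composition of $d+1$ maps, each null over all valuations of $R$, is null over $R_\perf$.
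\end{proposition}

\begin{proof}
Let $g_j\colon P^j\to P^{j+1}$, for $0\le j\le d$, be the maps and $g$ their composition. View $g_j$ as a cycle in $M^j:=\Hom_R(P^j,P^{j+1})$ and $g$ as a cycle in $M:=\Hom_R(P^0,P^{d+1})$.

For an integral closed subscheme $Z$ of $X:=\spec R$, let $Y_Z\to Z$ be the morphism given by Lemma~\ref{le:blowup} for $\bigoplus_jM^j\otimes_R\mco_Z$. The local rings of $Y_Z$ of dimension at most one are valuations of $R$, so each $g_j$ is a boundary Zariski locally on $Y_Z$. As $Y_Z\to Z$ is an isomorphism over a dense open set, noetherian induction shows that finitely many of the $Y_Z$ form a cover as in \ref{ch:cdh}(1). Thus $g_j$ is locally a boundary in the complex of cdh sheaves $\mathcal M^j:=M^j\otimes_R\mco_\perf$.

Let $\mathcal N^j\subseteq\mathcal M^j$ be the subcomplex consisting of the terms of positive degree and the sheaf of boundaries in degree zero. Its homology sheaves lie in degrees at least $1$, and we have just seen that $g_j\colon\mco_\perf\to\mathcal M^j$ lands in $\mathcal N^j$. In the derived category of $\mco_\perf$-modules, $g$ therefore factors as
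\[
\mco_\perf\longrightarrow\mathcal N^d\lotimes\cdots\lotimes\mathcal N^0\longrightarrow\mathcal M^d\otimes\dots\otimes\mathcal M^0\longrightarrow\mathcal M:=M\otimes_R\mco_\perf\,,
\]
where the last map is composition. The second object has homology sheaves in degrees at least $d+1$, so $g$ factors through the truncation $\tau_{\ge d+1}\mathcal M$. This complex is bounded, so \ref{ch:cdh}(2) gives $\hh^0_\cdh(X,\tau_{\ge d+1}\mathcal M)=0$. Hence the class of $g$ is zero in $\hh^0_\cdh(X,\mathcal M)$, and this group is $\hh_0(M\otimes_RR_\perf)$ by \ref{ch:cdh}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:affine}]
Set $\bar R:=R/\fa$. The number $N$ is finite by Proposition~\ref{pr:delta}. By Theorem~\ref{th:valuation}, a composition of $\edim R+1$ maps invisible to $F^e_*G$ is null over each valuation of $\bar R$. By Proposition~\ref{pr:perfection}, a composition of $\dim\bar R+1$ of these is null over $\bar R_\perf$. A composition of $\delta(\bar R)$ of the latter is null over $\bar R$, and so is invisible to every $\bar R$-complex. Now apply Lemma~\ref{le:criterion}.
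\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The upper bound is the case $\fa=0$ of Theorem~\ref{th:affine}. For the lower bound we may assume $\delta(R)\ge2$. Choose $\delta(R)-1$ maps $g_j$, null over $R_\perf$, whose composition is not null. For $e\gg0$ each $F^{e*}g_j$ is null, so that $g_j$ is invisible to $F^e_*G$ for every $G$. Lemma~\ref{le:criterion} gives $\gen(F^e_*G)\ge\delta(R)$.
\end{proof}

\section{Pushforwards of the ring}
\label{se:ring}

For $G=R$, condition (c) in Proposition~\ref{pr:vanishing} holds for every $R$-algebra $S$. This makes it possible to use nonreduced rings $S$, and to work on blowups of a regular ring mapping onto $R$. The outcome is a bound in which $\delta(R)$ does not appear.

\begin{theorem}
\label{th:ring}
If $R$ is $F$-finite and $\edim R\le n$, then for each $e\ge1$ one has
\[
\gen(F^e_*R)\le2(n+1)(2n+1)p^e\le4(n+1)^2p^e\,.
\]
\end{theorem}

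\begin{lemma}
\label{le:half}
Let $V$ be a discrete valuation ring and $b$ a nonzero nonunit. If $P$ is a finite free complex over $V/(b^2)$, then $P/bP$ is an elementary complex over $V/(b)$.
\end{lemma}

\begin{proof}
We induct on the total rank of $P$. There is nothing to prove if $b$ divides all entries of the differentials. Otherwise some entry $a$ divides $b$ and all the other entries. After a change of bases there is an $i$ with
\[
P_i=\langle v\rangle\oplus P'_i\,,\quad P_{i-1}=\langle u\rangle\oplus P'_{i-1}\,,\quad\partial v=au\,,\quad\partial P'_i\subseteq P'_{i-1}\,.
\]
Set $P'_j:=P_j$ for the other $j$. The components of $\partial$ between the modules $P'_j$ make $P'$ a complex over $V/(b^2)$. As $\partial^2=0$, the element $a$ annihilates $\partial u$ and the component $P_{i+1}\to\langle v\rangle$ of $\partial$. The annihilator of $a$ is contained in $(b)$. So modulo $b$ the complex $P$ is the direct sum of $\langle v\rangle\to\langle u\rangle$ and $P'$, and the induction hypothesis applies to $P'$.
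\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
Set $q:=p^e$. By Lemma~\ref{le:criterion} it has to be shown that a composition of $2q(n+1)(2n+1)$ maps invisible to $F^e_*R$ is null. This is a local question, so assume $R=Q/I$ as in \ref{ch:conventions}. If $I=0$, then $F^e_*R$ is free and \ref{ch:maps}(4) applies. Suppose $I\ne0$. Group the maps into $2n+1$ compositions $g_0,\dots,g_{2n}$, each having $2q(n+1)$ factors.

\smallskip
\emph{Step 1. Each $g_j$ is null over $V/IV$, for any valuation $V$ of $Q$ with $Q\subseteq V$.}

We may assume $IV\ne V$, so $V$ is a discrete valuation ring; let $t$ be a uniformizer. The ring $V':=V[z]/(z^{2q}-t)$ is a discrete valuation ring, free over $V$, and $IV'=(s^{2q})$ for a nonzero nonunit $s$. Consider the $R$-algebra $S:=V'/(s^q)$. It is the quotient of a valuation of $Q$ by a nonzerodivisor, so it satisfies condition (a) in Proposition~\ref{pr:vanishing}. Condition (b) holds by Lemma~\ref{le:half}. Condition (c) holds for $G=R$, since the composition $S\to S\lotimes_QR\to S$ is the identity.

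Thus if $g$ is a composition of $n+1$ maps invisible to $F^e_*R$, then $F^{e*}g$ is null over $S$. The map $R\to S$ given by $r\mapsto r^q$ factors as
\[
R\longrightarrow V'/(s)\xrightarrow{\ v\mapsto v^q\ }V'/(s^q)\,.
\]
The second map is a base change of $F^e\colon V'\to V'$, so it is faithfully flat. Hence $g$ is null over $V'/(s)$. By Lemma~\ref{le:descent} a composition of $2q$ such maps $g$ is null over $V'/(s^{2q})$, and this ring is faithfully flat over $V/IV$.

\smallskip
\emph{Step 2. There is a projective birational morphism $Y\to\spec Q$ such that each $g_j$ is null over $\mco_Y(U)/I\mco_Y(U)$ for all affine open sets $U\subseteq Y$.}

Let $M^j$ be the Hom complex in which $g_j$ is a cycle, and $Z$ the blowup of $\spec Q$ along $I$. As $I\mco_Z$ is invertible, $\bigoplus_jM^j\otimes_R\mco_Z/I\mco_Z$ is a perfect complex on $Z$. So it is quasi-isomorphic to a bounded complex of vector bundles $\mathcal E$. Let $\pi\colon Y\to Z$ be as in Lemma~\ref{le:blowup}. Local generators of $I\mco_Z$ remain nonzerodivisors on $Y$, so
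\[
\pi^*\mathcal E\simeq\bigoplus_jM^j\otimes_R\mco_Y/I\mco_Y\,.
\]
By Step 1, the section of $\mathcal H_0(\pi^*\mathcal E)$ defined by $g_j$ vanishes at the points of codimension at most one. Hence it is zero, which is the claim.

\smallskip
\emph{Step 3. The composition of the $g_j$ is null.}

The closed fiber of $Y\to\spec Q$ has dimension at most $n$. So in a projective embedding of $Y$ one can find $n+1$ forms of positive degree with no common zero on that fiber, and hence none on $Y$. They define a cover by $n+1$ affine open sets; let $C=(C^0\to\dots\to C^n)$ be its \v{C}ech complex with coefficients in $\mco_Y$. Regular rings of characteristic $p$ are derived splinters, by \cite{Hochster} and \cite[Theorem~1.4]{Bhatt}; that is, $Q\to\RR\Gamma(Y,\mco_Y)$ splits in $\D(Q)$ for any proper surjection $Y\to\spec Q$. Thus $R$ is a retract of $R\lotimes_QC$ in $\D(R)$.

Choose a Cartan--Eilenberg resolution $L^0\to\dots\to L^n$ of $C$ over $Q$. The total complex of $R\otimes_QL^\bullet$ represents $R\lotimes_QC$. Let $\mathrm{Fil}^i$ be its subcomplex formed by the soft truncations $\tau_{\ge i-a}(R\otimes_QL^a)$, for $0\le a\le n$. Then $\mathrm{Fil}^0$ is the whole complex, and $\mathrm{Fil}^{2n+1}$ is acyclic since $\dim Q\le n$. The \v{C}ech differential maps $\mathrm{Fil}^i$ into $\mathrm{Fil}^{i+1}$, so
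\[
\mathrm{Fil}^i/\mathrm{Fil}^{i+1}\simeq\bigoplus_{a+b=i}\Sigma^{b-a}\operatorname{Tor}^Q_b(R,C^a)\,.
\]
The right side is a finite sum of shifts of modules over rings $\mco_Y(U)/I\mco_Y(U)$ with $U$ affine. So $R$ is in $\thick^{2n+1}$ of the class of such modules. Step 2 and Lemma~\ref{le:descent} complete the proof.
\end{proof}

\begin{example}
Set $q:=p^e$ and $R:=\mathbb F_p[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q)$. The maximal ideal annihilates $F^e_*R$, so the maps invisible to it are those that are null over the residue field. Lemma~\ref{le:criterion} and Proposition~\ref{pr:delta}(3) yield $\gen(F^e_*R)=n(q-1)+1$. Thus the bound in Theorem~\ref{th:ring} exceeds the best possible one by a factor at most linear in $n$.
\end{example}

\section{Schemes}
\label{se:schemes}

In this section we globalize the preceding bounds. Let $X$ be a noetherian scheme and $\D(X)$ the derived category of quasi-coherent sheaves. We write $T^{\NN}$ for the direct sum of countably many copies of $T$.

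\begin{chunk}
\label{ch:compact}
If $T,M$ are in $\Db(\coh X)$ and $M$ is in $\thick^N(T^{\NN})$, then $M$ is in $\thick^N(T)$. Indeed, taking injective resolutions embeds the complexes with bounded homology fully faithfully in the homotopy category of injective quasi-coherent sheaves. The embedding preserves the coproduct $T^{\NN}$, as sums of injectives are injective, and it takes $\Db(\coh X)$ to compact objects \cite[Proposition~2.3]{Krause}. For compact objects the assertion is \cite[Proposition~2.2.4]{BV}.
\end{chunk}

For separated schemes the next statement is essentially Neeman's \cite[Theorem~6.2]{Neeman}, and we use it in the way he does. The proof below needs no separatedness.

\begin{lemma}
\label{le:open}
If $E$ generates $\Perf X$ and $j\colon U\to X$ is an open immersion, then $\RR j_*\mco_U$ is in $\thick(E^{\NN})$.
\end{lemma}

\begin{proof}
The category $\mathcal C(X):=\thick(E^{\NN})$ contains $L^{\NN}$ for each perfect complex $L$. So it is independent of $E$ and closed under tensor products. The complex $E|_U$ generates $\Perf U$; see \cite[Section~5.2]{TT}. If the lemma holds for $j$, the projection formula thus shows that $\RR j_*$ maps $\mathcal C(U)$ into $\mathcal C(X)$. Hence the assertion is stable under composition of open immersions, and we may assume $X=U\cup W$ with $i\colon W=\spec A\to X$ an affine open set.

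Let $f_1,\dots,f_r\in A$ define $W\setminus U$. By \cite[Proposition~5.2.3]{TT}, for each $l$ there are a perfect complex $L_l$ on $X$ and morphisms $a_l,s_l\colon L_l\to\mco_X$ such that, on $W$, the morphism $s_l$ is invertible and $a_l=f_ls_l$. Set $\Lambda:=\mathbb F_p[y^{\pm1}]/\mathbb F_p[y]$, and let $C_l$ be the fiber of
\[
a_l\otimes1-s_l\otimes y\colon L_l\otimes_{\mathbb F_p}\Lambda\longrightarrow\mco_X\otimes_{\mathbb F_p}\Lambda\,.
\]
Here $X$ has characteristic $p$, the only case we need; in general use $\mathbb Z$ in place of $\mathbb F_p$. The complex $C:=C_1\lotimes\cdots\lotimes C_r$ is in $\mathcal C(X)$. Multiplication by $f_l-y$ is injective on $A[y]$ and on $A[y^{\pm1}]$, with cokernels $A$ and $A_{f_l}$. So $C_l|_W$ is the fiber of $A\to A_{f_l}$. Consequently $C|_W\simeq\Gamma|_W$, where $\Gamma$ is the fiber of $\mco_X\to\RR j_*\mco_U$.

As $\Gamma|_U=0$, and hence $C|_{U\cap W}=0$, the Mayer--Vietoris triangles give
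\[
\Gamma\simeq\RR i_*(\Gamma|_W)\qquad\text{and}\qquad C\simeq\RR j_*(C|_U)\oplus\RR i_*(C|_W)\,.
\]
So $\Gamma$ is a retract of $C$. Thus $\Gamma$ is in $\mathcal C(X)$, and then so is $\RR j_*\mco_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Set $T:=F^e_*(E\lotimes G)$ and let $M$ be in $\Db(\coh X)$. We claim that for each open set $j\colon U\to X$ there is an integer $N_U$, independent of $e$, $G$, and $M$, such that $\RR j_*(M|_U)$ is in $\thick^{N_U}(T^{\NN})$. The case $U=X$ gives the theorem, by \ref{ch:compact}.

Suppose first that $U$ is contained in an affine open set. Theorem~\ref{B}, applied to that set, gives an integer $b$, independent of $e$, $G$, and $M$, with $M|_U$ in $\thick^b(F^e_*G|_U)$. By Lemma~\ref{le:open}, $\RR j_*\mco_U$ is in $\thick^a(E^{\NN})$ for some $a$. The functor $F^e_*(-\lotimes G)$ is exact and preserves direct sums, so
\[
\RR j_*(F^e_*G|_U)\simeq F^e_*(\RR j_*\mco_U\lotimes G)\quad\text{is in}\quad\thick^a(T^{\NN})\,.
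\]
Therefore one can take $N_U=ab$.

In general $U$ is a union of, say, $m$ open sets of this kind, and we induct on $m$. Write $U=U'\cup U''$, where $U''$ is one of these sets and $U'$ is the union of the others. The induction hypothesis applies to $U'$ and to $U'\cap U''$. By the Mayer--Vietoris triangle one can take $N_U=N_{U'}+N_{U''}+N_{U'\cap U''}$.
\end{proof}

For quasi-projective schemes the constants in this argument can be made explicit. This completes the proof of Theorem~\ref{C}.

\begin{corollary}
\label{co:qproj}
Let $k$ be an $F$-finite field, $X\subseteq\mathbb P^n_k$ a locally closed subscheme of dimension $d$, and $E:=\bigoplus_{i=0}^d\mco_X(i)$. For each $e\ge1$ one has
\[
\gen(F^e_*E)\le4(d+1)^2(n+1)^2p^e\,.
\]
\end{corollary}

\begin{proof}
Bounded coherent complexes extend to the schematic closure of $X$, so we may assume $X$ is projective. We may also replace $k$ by a finite extension: under the projection $\pi$, each $M$ is a retract of $\pi_*\pi^*M$, and $\pi_*F^e_*\pi^*E$ is a sum of copies of $F^e_*E$. Thus we may assume there is a finite morphism $f\colon X\to\mathbb P^d_k$ with $f^*\mco(1)=\mco_X(1)$.

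Beilinson's resolution of the diagonal~\cite{Beilinson} has terms $\mco(-i)\boxtimes\Omega^i(i)$ for $0\le i\le d$. It shows that each countably generated quasi-coherent sheaf on $\mathbb P^d_k$ is in $\thick^{d+1}(\bigoplus_{i=0}^d\mco(i)^{\NN})$. Apply this to the pushforward of the structure sheaf of an intersection of standard affine charts, which is flat, and pull back along $f$. One finds that $j_*\mco_U$ is in $\thick^{d+1}(E^{\NN})$, where $j\colon U\to X$ is the preimage of that intersection.

The scheme $U$ is affine, of embedding dimension at most $n$. So in the preceding proof, with $G=\mco_X$ and $e$ fixed, one can take $a=d+1$ and, by Theorem~\ref{th:ring}, $b=4(n+1)^2p^e$. The \v{C}ech resolution shows that $M$ is in $\thick^{d+1}$ of the complexes $j_*(M|_U)$. Now apply \ref{ch:compact}.
\end{proof}

\section{Dependence on the compact generator}
\label{se:curves}

It remains to explain why the integer $N$ in Theorem~\ref{A} has to depend on $E$. The generation times of the generators of a smooth projective curve of genus at least two are unbounded; this is proved in \cite{Unbounded}, and covers the case $e=0$ below. What is needed here is that this persists after pushing forward along Frobenius, so we give a direct construction.

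\begin{proposition}
\label{pr:curves}
Let $X$ be a smooth projective curve of genus $g\ge3$ over an algebraically closed field $k$ of characteristic $p$. For each $m\ge2$ there is a generator $E$ for $\Perf X$ with $\gen(F^e_*E)\ge m$ for all $e\ge0$.
\end{proposition}

\begin{proof}
Fix a closed point $x$ and set $B:=\mco_X(x)$. Choose pairwise nonisomorphic line bundles $C_1,\dots,C_m$ of degree zero, none of the form $\mco_X(x-y)$. Then $C_j\not\cong\mco_X$ and $\Hom(C_j,B)=0$. By Riemann--Roch, $\Ext^1(C_1,B)$ and $\Ext^1(C_i,C_{i-1})$ are nonzero. Starting with $U_0:=\mco_X$, choose extensions
\[
0\longrightarrow U_{i-1}\longrightarrow U_i\longrightarrow C_i\longrightarrow0
\]
whose classes have nonzero image under the surjections $\Ext^1(C_1,\mco_X)\to\Ext^1(C_1,B)$, for $i=1$, and $\Ext^1(C_i,U_{i-1})\to\Ext^1(C_i,C_{i-1})$, for $i\ge2$. Set
\[
E:=U_m\oplus B\oplus C_1\oplus\dots\oplus C_m\,.
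\]
The category $\thick(E)$ contains $\mco_X$ and $B$, hence $k(x)$, hence all powers of $B$. So $E$ generates $\Perf X$, by \cite[Theorem~4]{Orlov}.

For $1\le i\le m$ set $\mathcal S_i:=\{U_i,B\}\cup\{C_j\mid j\ne i\}$. We claim that there are no nonzero maps between distinct members of $\mathcal S_i$, nor from a member of $\mathcal S_i$ to $\mco_X$, and that each member has endomorphism ring $k$. This is clear for the line bundles, and $\Hom(B,U_i)=0$ for degree reasons. The choice of $U_1$ gives $\Hom(U_1,B)=0$, so $\Hom(U_i,B)=0=\Hom(U_i,\mco_X)$. For $j>i$ there are no nonzero maps between $C_j$ and the factors of $U_i$. For $j<i$, a nonzero map $C_j\to U_i$ would split $U_j\to C_j$, and a nonzero map $U_i\to C_j$ would split $C_j\to U_{j+1}/U_{j-1}$; both are excluded by construction. It follows that $\Hom(U_i,U_{i-1})=0$, so $\End(U_i)$ embeds in $\Hom(U_i,C_i)=k$. This proves the claim.

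Write $\bar A:=F^e_*A$. If $A,A'$ are among the bundles $U_i,B,C_j$, then $\Hom(\bar A,\bar A')\cong\Hom(A,A')$. Indeed, the fiber product of $F^e$ with itself is $p^e$ times the diagonal divisor in $X\times_kX$. So the kernel of the surjection $F^{e*}\bar A\to A$ has a filtration with factors $A\otimes\omega_X^l$ for $1\le l<p^e$, and for degree reasons these have no nonzero maps to $A'$. Hence the claim holds also for $\bar{\mathcal S}_i$ and $\bar\mco_X$.

Suppose $M$ is a quasi-coherent sheaf with $\Hom(S,M)=0$ for all $S\in\bar{\mathcal S}_i$, and form the universal extension
\[
0\longrightarrow M\longrightarrow M'\longrightarrow\bigoplus_{S\in\bar{\mathcal S}_i}\Ext^1(S,M)\otimes_kS\longrightarrow0\,.
\]
By the claim, the connecting map for $\Hom(S,-)$ is bijective for each $S\in\bar{\mathcal S}_i$. So $\Hom(S,M')=0$, and $\Ext^1(S,M)\to\Ext^1(S,M')$ is zero. Iterating and taking the union embeds $M$ in a sheaf $L_iM$ with $\Ext^*(S,L_iM)=0$ for all $S\in\bar{\mathcal S}_i$. Then $\Ext^*(\bar U_l,L_iM)=0$ for all $l\ge i$. Moreover $\Hom(\bar C_i,L_iM)=0$, since $\bar C_i$ is a quotient of $\bar U_i$. So if $i<m$ the construction $L_{i+1}$ can be applied to $L_iM$.

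Setting $M_0:=\bar\mco_X$ and $M_i:=L_iM_{i-1}$ thus gives inclusions $M_0\subseteq M_1\subseteq\dots\subseteq M_m$. Only the summand $\bar C_i$ of $\bar E$ contributes to $\Ext^*(\bar E,M_i)$, for $i\ge1$. Hence each of the $m-1$ maps in $M_1\to\dots\to M_m$ induces zero on $\Ext^*(\bar E,-)$. By the ghost lemma their composition induces zero on $\Hom(A,-)$ for all $A$ in $\thick^{m-1}(\bar E)$. As $M_0\to M_m$ is nonzero, the coherent sheaf $M_0$ is not in $\thick^{m-1}(\bar E)$.
\end{proof}

\end{document}
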